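# Protected modular coefficients at dimension 16 in type IIB superstring theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

The maximal $U(1)$-violating amplitudes of ten-dimensional type IIB superstring theory are known exactly in the coupling up to dimension 14, the order of $d^6R^4$. Dimension 16, the order of $d^8R^4$, has been regarded as unconstrained by supersymmetry. We show that four of the five kinematic structures at this order are protected.

For any number of particles, the coefficients of these four structures receive no perturbative corrections beyond three loops. They are linear combinations of covariant derivatives of the Eisenstein series $E_{7/2}$ and $E_{3/2}$. The only possible addition is a Maass cusp form with an algebraic eigenvalue, and no such form is known or expected. In its absence, every maximal $U(1)$-violating amplitude of dimension 16 is given in closed form by its tree-level value and the $d^8R^4$ coefficient.

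We determine the five-particle coefficient from tree-level and genus-one data and predict its two-loop and three-loop terms. Its D-instanton term agrees with an independent world-sheet calculation.

## 1. Overview and outline of the paper

The interactions in the low-energy expansion of type IIB superstring theory have coefficients that depend on the complex coupling $\tau$. S-duality makes these coefficients modular forms. When supersymmetry also supplies a differential equation, a few perturbative results can determine a coefficient at all values of $\tau$.

### 1.1 Overview

This programme has determined the coefficients of $R^4$, $d^4R^4$ and $d^6R^4$, which have dimensions 8, 12 and 14 [2–5]. The differential equations can be understood as the absence of certain supersymmetric contact terms [6].

The results extend to the $n$-particle amplitudes that violate the $U(1)$ symmetry of supergravity maximally [7]. Green and Wen [1] determined all of these up to dimension 14, apart from one constant. Agmon, Balthazar, Cho, Rodriguez and Yin [8] fixed that constant by a D-instanton calculation.

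No comparable result has been available at dimension 16, where $D$-terms first appear. The five-particle amplitude has two kinematic structures at this order, and they have been studied at tree level and genus one [7, 9, 10]. In [1] every polynomial of degree four in the Mandelstam invariants was taken to be a $D$-term of the form $\bar Q^{16}\eta_i^8\eta_j^8$, and hence unconstrained. However, that expression produces only $\sum s_{ij}^4$. The other structures are the subject of this paper.

Protection beyond dimension 14 has been proposed for different interactions. Berkovits and Vafa [11] conjectured Eisenstein series for $R^4H^{4g-4}$, including $E_{7/2}$ at dimension 16. Basu and Sethi [12] argued that the coefficients of $G^{2k}\Lambda^{16}$ satisfy Poisson equations. At dimension 16 neither interaction belongs to a maximal $U(1)$-violating amplitude.

### 1.2 Outline of results

Set $w=n-4$ and $T_k=\sum_{i<j}s_{ij}^k$, and let $\nabla$ be the modular covariant derivative. In sections 3 and 4 we show that the dimension-16 term in the $n$-particle amplitude is $\delta^{16}(Q_n)\hat A^{(4)}_n$, where

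$$
\hat A^{(4)}_n=\nabla^wF\;T_4+\nabla^wE_{7/2}\;\mathcal O^{\rm tree}+\zeta(2)\,\nabla^wE_{3/2}\Big(\mathcal O^{\rm loop}-\tfrac4{15}\sum_{i<j}s_{ij}^4\log(-s_{ij})\Big)+\Phi_n . \tag{1.1}
$$

The modular function $F$ is fixed by the case $n=4$, that is, by the coefficient of $d^8R^4$. The polynomials $\mathcal O^{\rm tree}$ and $\mathcal O^{\rm loop}$ are read off from genus zero and genus one.

The remainder $\Phi_n$ is a finite sum of derivatives of Maass cusp forms whose Laplace eigenvalues are algebraic numbers. It makes no perturbative contribution, and it vanishes under the following hypothesis.

**(H)** *No Maass cusp form for $SL(2,\mathbb Z)$ has an algebraic Laplace eigenvalue.*

This is an open statement in number theory, supported by the numerical tests in [13]. Equation (1.1) and its perturbative consequences do not depend on it. We will say where it is used.

In section 5 we show that the coefficient of $T_2^2$ in the five-particle amplitude, in the basis $\{T_4,T_2^2\}$, is

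$$
\mathcal G_5=\nabla\Big(\frac1{64}E_{7/2}+\frac{\zeta(2)}{60}E_{3/2}\Big), \tag{1.2}
$$

up to the same cusp forms. In section 6 we compute the D-instanton amplitude to one order beyond [8]. This tests (1.2) and, given (H), determines $\mathcal O^{\rm loop}$ for every $n$.

## 2. Maximal $U(1)$-violating amplitudes at dimension 16

### 2.1 Non-holomorphic modular forms

Write $y=\tau_2=1/g_s$ and $q=e^{2\pi i\tau}$. On forms of weight $(w,-w)$ we use

$$
\nabla=2iy\,\partial_\tau+w,\qquad \bar\nabla=-2iy\,\partial_{\bar\tau}-w,\qquad \Delta=\nabla\bar\nabla+w(w-1). \tag{2.1}
$$

Thus $\nabla$ is the operator $2\mathcal D_w$ of [1]. The Laplacian $\Delta$ commutes with $\nabla$ and $\bar\nabla$. The Eisenstein series $E_s=\sum' y^s|m+n\tau|^{-2s}$ satisfies $\Delta E_s=s(s-1)E_s$, and

$$
\begin{aligned}
E_{3/2}&=2\zeta(3)y^{3/2}+4\zeta(2)y^{-1/2}+4\pi\,(q+\bar q)+\dots,\\
E_{7/2}&=2\zeta(7)y^{7/2}+\tfrac{32}{15}\zeta(6)y^{-5/2}+\tfrac{16}{15}\pi^3(q+\bar q)+\dots .
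\end{aligned}\tag{2.2}
$$

### 2.2 Properties of the amplitudes

An amplitude has charge $w$ if its coefficient has weight $(w,-w)$. Supersymmetry requires $|w|\le n-4$. At the upper bound the super-amplitude is $\delta^{16}(Q_n)\hat A_n$, and $\hat A_n$ has no massless poles for $n>4$ [7].

We use Einstein-frame invariants $s_{ij}=-\frac{\alpha'}4y^{-1/2}(p_i+p_j)^2$, where $p_i$ are string-frame momenta. The normalisation is $\hat A_4=1/(stu)+E_{3/2}+\dots$. The fluctuations of $\tau$ are called $Z$ and $\bar Z$.

The derivation rests on four standard properties.

1. At each order, an amplitude is fixed by its poles and discontinuities up to a supersymmetric contact term.
2. A soft $Z$ acts on an amplitude as $\nabla$, and a soft $\bar Z$ acts as $\bar\nabla$ [1, 6].
3. Amplitudes of dimension 8 and charge $w\geq0$ are proportional to $\nabla^wE_{3/2}$. Amplitudes of dimension 10 conserve $U(1)$ and are independent of $\tau$. Both statements follow from the list of contact terms below dimension 16 used in [1, 6]. The second concerns complete amplitudes, not individual terms in a Lagrangian such as the one discussed in [14].
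4. The coefficients are modular forms with the usual weak-coupling expansion. At dimension 16 the genus-$h$ term scales as $y^{7/2-2h}$. The one-instanton sector is a power series in $g_s$ at fixed $\alpha'$.

The first two orders of the one-instanton series were computed in [8]. In our conventions they are

$$
\hat A_n\big|_{\rm inst}=4\pi(-4\pi y)^w\,q\,\Big[1+\frac1{\pi y}\Big(c_n+\sum_{k\ge2}\zeta(k)\,y^{k/2}\,T_k\Big)+O(g_s^2)\Big], \tag{2.3}
$$

where $c_n$ is a constant and the error is taken at fixed $y^{1/2}s_{ij}$.

### 2.3 Kinematic structures

Let $[\,\cdots]$ denote the sum of all distinct monomials obtained by permuting the particles. Such a sum corresponds to a graph with one edge for each factor $s_{ij}$. If a vertex meets only one edge, momentum conservation reduces the sum to graphs with fewer vertices. The symmetric polynomials of degree four are therefore spanned by $T_4$ and

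$$
\mathcal O_1=[s_{12}^2s_{13}^2],\quad \mathcal O_2=[s_{12}^2s_{34}^2],\quad \mathcal O_3=[s_{12}^2s_{13}s_{23}],\quad \mathcal O_4=[s_{12}s_{23}s_{34}s_{41}]. \tag{2.4}
$$

Each keeps its form in a soft limit. For $n=4$ they equal $(1,1/2,0,1/4)\,T_4$.

For $n=5$ there are two independent polynomials [1], which we take to be $T_4$ and $T_2^2$. A convenient configuration is

$$
s_{12}=s_{35}=s_{45}=s,\qquad s_{34}=s_{15}=s_{25}=-s, \tag{2.5}
$$

with the other invariants zero. Here $T_4=6s^4$, $T_2^2-4T_4=12s^4$ and $\mathcal O_i=(10,5,-2,0)\,s^4$. Comparing with $n=4$ gives

$$
(\mathcal O_1,\mathcal O_2,\mathcal O_3,\mathcal O_4)=\big(\tfrac13,\tfrac16,-\tfrac16,-\tfrac18\big)\,T_2^2\pmod{T_4}\qquad(n=5). \tag{2.6}
$$

For $n\ge8$ all five polynomials are independent. To see this, first take two groups of four collinear momenta, with $s_{ij}=x_ia_j$ between the groups and $\sum x_i=\sum a_j=0$. This excludes $T_4$ and $\mathcal O_1$ from any relation and ties the coefficients of $\mathcal O_2$ and $\mathcal O_4$ together. Next take two mutually orthogonal four-particle configurations. Only $\mathcal O_2$ fails to be additive, so it is excluded, and $\mathcal O_4$ with it. Finally, (2.5) excludes $\mathcal O_3$.

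### 2.4 The threshold term

At dimension 16 the only discontinuities are two-particle cuts between a supergravity tree and a dimension-8 tree. The latter carries the whole charge $w=n-4$, so it needs at least $n$ legs. Only the channels $s_{ij}$ can therefore be cut, and the phase-space integral is the same as for $n=4$ [15]. It follows that

$$
\hat A_n^{(4)}=-\tfrac4{15}\zeta(2)\,\nabla^wE_{3/2}\sum_{i<j}s_{ij}^4\log(-s_{ij})+\mathcal F\,T_4+\sum_i\mathcal G_i\,\mathcal O_i . \tag{2.7}
$$

We work at $n=8$, where $\mathcal F$ and the $\mathcal G_i$ are unambiguous. The symbol $\mathcal G$ will stand for any one of the $\mathcal G_i$.

## 3. Super-amplitude constraints at large multiplicity

At dimensions up to 14, differential equations arise because the relevant contact terms do not exist. At dimension 16 they do exist. We will show that there are too few of them for $\mathcal F$ and $\mathcal G$ to be independent.

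### 3.1 Removing the loop contributions

Consider all amplitudes of dimension 16 and charge $w$, whether or not they violate $U(1)$ maximally. They have three kinds of singularity:

- the cuts described in section 2.4;
- poles joining amplitudes of dimensions 8 and 10;
- poles joining a supergravity tree to a dimension-16 amplitude with fewer legs.

By property 3, the first two are proportional to $\nabla^wE_{3/2}$. They are therefore absent from

$$
\tilde A=\big(\Delta-\tfrac34\big)A . \tag{3.1}
$$

The amplitudes $\tilde A$ obey the Ward identities and the soft theorems. Their residues are linear in lower-point amplitudes $\tilde A$ of the same charge, with coefficients independent of $\tau$.

### 3.2 Contact terms with many legs

*Fix $w$. For sufficiently large $N$, there is at most one independent supersymmetric contact term of dimension 16 with $N$ legs and charge $w$. There is none unless $N-w$ is even.*

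A contact term is the integral of a polynomial $\mathcal L$ in free on-shell fields. The proof has three steps. The last isolates the term with the most dilatini, an idea taken from [3, 16].

**Almost all legs are scalars.** There are at most 32 fermions, and at most 16 fields carry derivatives. We must also bound the number of bosonic gauge legs.

At first order in the momentum $p_i$ of such a leg, gauge invariance says that the amplitude at $p_i=0$ vanishes on the pure gauge polarisations of every null direction. These span all polarisation tensors, so the amplitude vanishes when the leg is soft.

Now solve momentum conservation for two bosonic legs. If $K$ is the sum of the other momenta and $\xi$ is null, set $p_a=-K^2\xi/(2\xi\cdot K)$ and $p_b=-K-p_a$. Take both polarisations orthogonal to $\xi$. After multiplication by a fixed power of $\xi\cdot K$, the amplitude is a polynomial in the other momenta whose degree is bounded independently of $N$. It vanishes with each gauge momentum separately, so this degree bounds the number of gauge legs.

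Call a field *active* unless it is an undifferentiated $Z$ or $\bar Z$. Each term in $\mathcal L$ is $Z^a\bar Z^b$ times a bounded number of active fields. At fixed $w$, both $a$ and $b$ grow with $N$.

**There is a unique normal form.** If $J^\mu$ contains no undifferentiated $Z$, integration by parts gives

$$
Z^a\,\partial_\mu Z\,J^\mu\simeq-\frac{Z^{a+1}}{a+1}\,\partial_\mu J^\mu . \tag{3.2}
$$

Repeating this removes every factor in which $Z$ carries exactly one derivative. It never increases the number of active fields.

For large $a$, a non-zero expression in this form has a non-zero amplitude. Indeed, the momenta of the $Z$ legs enter through the traceless tensors $\Pi_k=\sum_ip_i^{\otimes k}$. The factor $\partial^{k_1}Z\cdots\partial^{k_r}Z$ gives a multiple of $\Pi_{k_1}\cdots\Pi_{k_r}$ plus products with fewer factors. Only $k\ge2$ occurs.

As $p$ runs over null vectors, $(p,p^{\otimes2},\dots,p^{\otimes17})$ spans the direct sum of the spaces of traceless symmetric tensors. With enough legs, the $\Pi_k$ therefore take arbitrary values. Momentum conservation fixes $\Pi_1$ and imposes no relation on the remaining variables. This proves uniqueness.

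The gauge variation of a normal form is again a normal form, so it must vanish identically. The active fields can thus be taken to be gauge invariant. The dilatini $\Lambda$ and $\bar\Lambda$ have dimension $1/2$, and all the others have dimension at least 1.

**Supersymmetry fixes the top term.** Let $\mathcal L_k$ be the part of the normal form with the largest number $k$ of active fields. The only linearised variations that create an active field are $\delta Z=\epsilon\Lambda$ and $\delta\bar Z=\bar\epsilon\bar\Lambda$. The part of $\delta\mathcal L$ with $k+1$ active fields is already in normal form, and so it vanishes:

$$
\Lambda_\alpha\,\frac{\partial\mathcal L_k}{\partial Z}=0,\qquad \bar\Lambda_\alpha\,\frac{\partial\mathcal L_k}{\partial\bar Z}=0,\qquad\alpha=1,\dots,16 . \tag{3.3}
$$

Since $a$ and $b$ are positive, $\mathcal L_k$ is divisible by all 32 dilatino components. Their product already has dimension 16. Hence

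$$
\mathcal L_k=c\,Z^a\bar Z^b\Lambda^{16}\bar\Lambda^{16},\qquad a+b=N-32,\qquad a-b=w . \tag{3.4}
$$

Every non-zero contact term has a top term of this form, which proves the statement.

### 3.3 A differential relation

Let $\mathcal V_N$ be the span of the functions of $\tau$ that occur in the amplitudes $\tilde A$ with charge $w$ and at most $N$ legs. A linear functional that annihilates $\mathcal V_{N-1}$ removes every pole from $\tilde A_N$, leaving a contact term. Therefore $\dim\mathcal V_N-\dim\mathcal V_{N-1}$ is at most the number of independent contact terms. Section 3.2 gives

$$
\dim\mathcal V_{n+2k}\le k+\text{const}. \tag{3.5}
$$

Adding a soft $Z$ and a soft $\bar Z$ acts as $\nabla\bar\nabla$, so $\Delta\mathcal V_N\subset\mathcal V_{N+2}$. Define $f=(\Delta-\frac34)\mathcal F$ and $g=(\Delta-\frac34)\mathcal G$. The $2k+2$ functions $\Delta^jf$ and $\Delta^jg$, with $0\le j\le k$, all lie in $\mathcal V_{n+2k}$. For large $k$ they must be linearly dependent. Thus there are polynomials $r$ and $u$, not both zero, such that

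$$
r(\Delta)\,g=u(\Delta)\,f . \tag{3.6}
$$

These polynomials can be chosen to have algebraic coefficients. The Ward identities, the factorisation conditions and the soft limits are linear equations with algebraic coefficients. The bound (3.5) applies equally to the space of all their solutions with at most $n+2k$ legs. On that space $\Delta^jf$ and $\Delta^jg$ are linear functionals defined over the algebraic numbers, and we take (3.6) to be a relation between these functionals.

## 4. Modular coefficients of the protected terms

### 4.1 The unknown source drops out

The function $f$ is not known. We now show that $u=0$, using only the growth of the one-instanton sector.

The term of degree four displayed in (2.3) is proportional to $T_4$. The $\mathcal O_i$ first occur at the next order in $g_s$. Converting the threshold logarithm from the string frame produces $\log y$, but only in the coefficient of $T_4$. Hence

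$$
\mathcal F\big|_{\rm inst}=(-4\pi y)^wq\,\big[4\zeta(4)\,y+O(\log y)\big],\qquad \mathcal G\big|_{\rm inst}=y^wq\,\big[g_0+g_1y^{-1}+\dots\big], \tag{4.1}
$$

with no logarithms in the second series. From (2.1),

$$
\Delta\,(y^{w+k}q)=\big[(w+k)(w+k-1)-4\pi k\,y\big]\,y^{w+k}q . \tag{4.2}
$$

The term that raises the power of $y$ vanishes at $k=0$. Any polynomial in $\Delta$ therefore maps the second series in (4.1) to a series of the same type. On the first series, each application of $\Delta$ raises the leading power by one.

If $u$ were non-zero, the right side of (3.6) would grow as $y^{w+2+\deg u}q$, while the left side is $O(y^wq)$. So $u=0$ and $r\ne0$, which gives

$$
r(\Delta)\big(\Delta-\tfrac34\big)\,\mathcal G=0 . \tag{4.3}
$$

### 4.2 Solution of the equation

Choose constants $\alpha$ and $\beta$ to remove the genus-zero and genus-one terms from

$$
\phi=\mathcal G-\alpha\,\nabla^wE_{7/2}-\beta\,\zeta(2)\,\nabla^wE_{3/2}. \tag{4.4}
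$$

By property 4, $\phi$ and all the $\Delta^j\phi$ are $O(y^{-1/2})$. They are therefore square-integrable on the fundamental domain. Moreover $\phi$ is annihilated by $r(\Delta)(\Delta-\frac34)(\Delta-\frac{35}4)$. Since $\Delta$ is self-adjoint, $\phi$ is a finite sum of square-integrable eigenfunctions with algebraic eigenvalues.

For $w>0$, every such eigenfunction is a covariant derivative either of a Maass cusp form or of $y^kh$, where $h$ is a holomorphic cusp form of weight $2k\le2w$ [17]. Here $w=4$, and there are no holomorphic cusp forms of weight below 12. We conclude that

$$
\mathcal G_i=\nabla^4\big(\alpha_iE_{7/2}+\beta_i\,\zeta(2)E_{3/2}+\varphi_i\big), \tag{4.5}
$$

where each $\varphi_i$ is a finite sum of Maass cusp forms with algebraic eigenvalues.

### 4.3 Other multiplicities

Set $\mathcal O^{\rm loop}=\sum\beta_i\mathcal O_i$ and $\Phi_n=\sum\nabla^w\varphi_i\,\mathcal O_i$. Set $\mathcal O^{\rm tree}=\alpha_0T_4+\sum\alpha_i\mathcal O_i$, with $\alpha_0$ chosen so that the tree amplitude is $2\zeta(7)\,\nabla^wy^{7/2}\,\mathcal O^{\rm tree}$. Define $F$ by requiring (1.1) to hold at $n=4$.

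Four soft limits then give $\mathcal F=\nabla^4F$, which is (1.1) at $n=8$. The cases $n>8$ follow because the soft limit is injective on the five independent polynomials.

For $5\le n\le7$, the difference between the two sides of (1.1) is annihilated by $\nabla^{8-n}$. If $\nabla h=0$ and $w>0$, then $y^w\bar h$ is a holomorphic modular form of negative weight, so $h=0$. This establishes (1.1) for all $n$.

## 5. The five-particle coefficient

The tree amplitude is known [1, 7]:

$$
\mathcal O^{\rm tree}=\tfrac3{16}T_4+\tfrac1{64}T_2^2\qquad(n=5). \tag{5.1}
$$

The genus-one amplitude has been expanded to high orders in [9, 10]. We need one coefficient, separated from the logarithm as in (2.7), and we compute it directly. In this section $y=1$.

### 5.1 The genus-one integrand

Let $\rho$ be the modulus of the torus and $G$ its scalar Green function, normalised to have zero mean. Define $KN=\exp\sum_{i<j}s_{ij}G(z_i-z_j)$, and let $\langle\cdots\rangle$ denote the average over the vertex positions. Then

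$$
\hat A_4\big|_{h=1}=\frac{12\zeta(2)}\pi\int\frac{d^2\rho}{\rho_2^2}\,\langle KN\rangle .
$$

For five particles, take a dilaton and four gravitons with four-dimensional momenta and helicities $(--++)$. The ten-dimensional dilaton is a combination of the four-dimensional dilaton and the six transverse radii.

Let $V$ be the transverse volume in string units and let $S=Vy^2$. At fixed Einstein metric $V\propto y^{-3/2}$, so $y\partial_y=\frac12S\partial_S-\frac32V\partial_V$. The genus-one term of degree $p$ scales as $S^{p+2}V$. It follows that

$$
\hat A_5\big|_{h=1}=\frac{12\zeta(2)}\pi\int\frac{d^2\rho}{\rho_2^2}\Big(\tfrac12\mathcal J_S-\tfrac32\mathcal J_V\Big), \tag{5.2}
$$

where the soft limits of $\mathcal J_S$ and $\mathcal J_V$ are $p+2$ and 1 times the four-particle integrand.

The vertex of a radius contributes only through its transverse loop momentum. Hence $\mathcal J_V=\langle KN\rangle$.

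The integrand $\mathcal J_S$ pairs an MHV chiral correlator with its conjugate. The chiral five-point correlator is linear in the loop momentum [18]. For four-dimensional states, the coefficient of the loop momentum lies in the span of the external momenta, so this term can be removed by a total derivative. What remains is $\sum_{i<j}\gamma_{ij}\,\partial G_{ij}$, with $\sum_j\gamma_{ij}=0$. The field-theory limit identifies the $\gamma_{ij}$ with the box numerators of Carrasco and Johansson [19]. In terms of four-dimensional spinor brackets,

$$
\gamma_{12}\propto[12]^2[34][45][35]\big/\varepsilon(1,2,3,4). \tag{5.3}
$$

We use the modular graph functions $\mathsf E_k=G^{*k}(0)$, $D_k=\langle G^k\rangle$ and $C=C_{2,1,1}=\langle G^2G^{*2}\rangle$, where $*$ denotes convolution. They satisfy [20]

$$
D_4=24C+3\mathsf E_2^2-18\mathsf E_4,\qquad(\Delta_\rho-2)C=9\mathsf E_4-\mathsf E_2^2 . \tag{5.4}
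$$

Their terms linear in $\rho_2$ are $\frac\pi{45}\zeta(3)\rho_2$ for $C$, twice this for $\mathsf E_2^2$, and zero for $\mathsf E_4$.

The four-particle integrand at degree four is $jT_4$, with $j=\frac1{24}D_4+\frac38\mathsf E_2^2+\frac14\mathsf E_4$ [15]. The soft limits imply

$$
\mathcal J_V=j\,T_4+j_V\,(T_2^2-4T_4),\qquad\mathcal J_S=6j\,T_4+j_S\,(T_2^2-4T_4).
$$

Both integrands are evaluated on the configuration (2.5) in appendix A. With (5.4), the results give

$$
12j_V=\tfrac32\mathsf E_2^2-C-\tfrac32\mathsf E_4,\qquad12j_S=10C-2\mathsf E_2^2+6\mathsf E_4, \tag{5.5}
$$

and therefore

$$
\tfrac12j_S-\tfrac32j_V=\tfrac{13}{48}\,\Delta_\rho C-2\mathsf E_4 . \tag{5.6}
$$

This has no term linear in $\rho_2$, as required by the absence of a logarithm multiplying $T_2^2$.

### 5.2 Integration over the modulus

To separate the threshold, restrict the loop momentum to $10-2\epsilon$ dimensions. This inserts $\rho_2^\epsilon$ in (5.2). Only $6-2\epsilon$ of the radii now couple to the loop momentum, so $\frac32\mathcal J_V$ becomes $(\frac32-\frac\epsilon2)\mathcal J_V$.

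The amplitude is the sum of two regions. The field-theory region has non-integer degree $4-\epsilon$ in the invariants and is fixed by its cuts. By section 2.4 it is proportional to $\sum(-s_{ij})^{4-\epsilon}$, so it does not contribute to $T_2^2$.

The other region is the Taylor expansion of the integrand, with each power of $\rho_2$ integrated by analytic continuation. In this prescription $\mathsf E_4$ integrates to zero, and $\Delta_\rho C$ gives the boundary term $\pi\zeta(3)/45$.

The extra term $\frac\epsilon2j_V$ also survives. The function $j_V$ contains $\pi\zeta(3)\rho_2/270$, whose integral has the pole $-\pi\zeta(3)/(270\epsilon)$. The genus-one coefficient of $T_2^2$ is thus

$$
\frac{12\zeta(2)}\pi\,\pi\zeta(3)\Big(\frac{13}{48}\cdot\frac1{45}-\frac1{540}\Big)=\frac{\zeta(2)\zeta(3)}{20}. \tag{5.7}
$$

### 5.3 The exact coefficient

Since $\nabla E_{3/2}=3\zeta(3)y^{3/2}+\dots$, equations (5.1) and (5.7) give (1.2). The complete perturbative expansion is

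$$
\mathcal G_5\big|_{\rm pert}=\frac7{64}\zeta(7)\,y^{7/2}+\frac1{20}\zeta(2)\zeta(3)\,y^{3/2}-\frac1{12}\zeta(4)\,y^{-1/2}-\frac1{12}\zeta(6)\,y^{-5/2}. \tag{5.8}
$$

The last two terms are predictions for genus two and genus three. Neither they nor the vanishing of all higher terms depends on (H).

Given (H), the leading instanton follows from (2.2):

$$
\mathcal G_5\big|_{\rm inst}\simeq-4\pi y\,q\,\Big(\frac{\pi^3}{60}+\frac{\pi^3}{90}\Big)=-4\pi y\,q\;\frac{\pi^3}{36}. \tag{5.9}
$$

## 6. The D-instanton term and the coefficients for all $n$

We now compute the $O(g_s^2)$ term in (2.3) directly. The sixteen fermionic collective coordinates produce $\delta^{16}(Q_n)$. The remaining factor is obtained by taking every leg to be a $Z$.

Each one-point disc contributes $-4\pi y$. Let $d_k$ be the ratio of the $k$-point disc to the one-point disc. The bracket in (2.3) then contains

$$
1-\frac1{4\pi y}\sum_{\rm pairs}d_2+\frac1{(4\pi y)^2}\Big(\sum_{\rm triples}d_3+\sum_{\text{disjoint pairs}}d_2\,d_2\Big). \tag{6.1}
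$$

All other diagrams at this order depend on at most two momenta. At degree four they contribute only to $T_4$.

Equation (2.3) shows that $d_2$ contains $-4\zeta(2)s_{12}^2$ in string units. Appendix B gives the following coefficients in $d_3$:

$$
s_{12}^2s_{13}^2:\ \ 0,\qquad\qquad s_{12}^2s_{13}s_{23}:\ \ -20\zeta(4). \tag{6.2}
$$

The monomials $s_{12}^4$ and $s_{12}^3s_{13}$ in $d_3$, and $s_{12}^3s_{34}$ in $d_2d_2$, reduce to $T_4$ when summed over the particles. Using $16\zeta(2)^2=40\zeta(4)$, we obtain

$$
\hat A_n^{(4)}\big|_{\rm inst}\simeq(-4\pi y)^w\,q\;\frac{\pi^3}{18}\,\big(2\mathcal O_2-\mathcal O_3\big)\pmod{T_4}. \tag{6.3}
$$

For $n=5$, equation (2.6) gives $2\mathcal O_2-\mathcal O_3=\frac12T_2^2$ modulo $T_4$. The coefficient is therefore $\pi^3/36$, in agreement with (5.9). This is an independent test. Equation (5.9) was obtained from the sphere and the torus by means of (1.1), whereas (6.3) uses only discs.

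For general $n$, assume (H) and compare (6.3) with (1.1). This gives

$$
\tfrac{16}{15}\pi^3\,\mathcal O^{\rm tree}+4\pi\zeta(2)\,\mathcal O^{\rm loop}=\tfrac{\pi^3}{18}\,(2\mathcal O_2-\mathcal O_3)\pmod{T_4},
$$

or equivalently

$$
\mathcal O^{\rm loop}=\tfrac1{12}\,(2\mathcal O_2-\mathcal O_3)-\tfrac85\,\mathcal O^{\rm tree}\pmod{T_4}. \tag{6.4}
$$

## 7. Summary and discussion

Supersymmetry allows at most one new contact term of dimension 16 for each additional pair $Z\bar Z$, once the number of legs is large. This forces a differential relation between any two coefficients at that order. The growth of the one-instanton sector then removes the unknown $d^8R^4$ coefficient from the equations for the four structures (2.4).

### Summary of the coefficients

Modulo $T_4$, the polynomial part of every maximal $U(1)$-violating amplitude of dimension 16 terminates at genus three. Its genus-three term is fixed by genus zero, and its genus-two term is fixed by genus one. For five particles the result is (5.8).

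Given (H), the full dependence on $\tau$ is

$$
\begin{aligned}
\hat A^{(4)}_n={}&\nabla^wF\;T_4+\nabla^w\Big(E_{7/2}-\tfrac85\zeta(2)E_{3/2}\Big)\,\mathcal O^{\rm tree}\\
&+\zeta(2)\,\nabla^wE_{3/2}\Big(\tfrac16\mathcal O_2-\tfrac1{12}\mathcal O_3-\tfrac4{15}\sum_{i<j}s_{ij}^4\log(-s_{ij})\Big),
\end{aligned}\tag{7.1}
$$

where a multiple of $E_{3/2}$ has been absorbed into $F$. In particular, the five-particle coefficient satisfies

$$
\big(\Delta-\tfrac{35}4\big)\,\mathcal G_5=-\tfrac2{15}\zeta(2)\,\nabla E_{3/2}. \tag{7.2}
$$

### 7.1 Discussion

- We have not determined $F$. For $n\ge6$, the polynomial $\mathcal O^{\rm tree}$ contains three constants beyond those fixed by (5.1). They can be read off from the known tree amplitudes [21] with at most eight particles, but we have not extracted them.

- The counting in section 3 proves that the polynomial $r$ exists without producing it. This is why (H) is needed to exclude cusp forms. An explicit computation of $r$ would decide the matter. The agreement in section 6 shows that any cusp forms in $\mathcal G_5$ would have to cancel one another in the leading instanton term.

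- The coefficient $-\zeta(4)/12$ in (5.8) could be tested with the genus-two five-particle integrand of [22]. Equation (6.4) could be tested with the six-particle amplitudes at genus zero and genus one.

## Appendix A. Expansion of the genus-one integrand

The configuration (2.5) is realised by spinors with $[14]=[23]=0$ and $\langle13\rangle=\langle24\rangle=0$. By (5.3), $\gamma_{ij}$ is then supported on the cycle $1243$, and its conjugate on the cycle $1234$. The condition $\sum_j\gamma_{ij}=0$ fixes each up to a factor.

Put $z_5=0$ and $K_s(z_1,z_2)=e^{s[G_{12}-G(z_1)-G(z_2)]}$. Then $KN=K_s(z_1,z_2)K_{-s}(z_3,z_4)$. With $f_{ij}=\partial G(z_i-z_j)$,

$$
\mathcal J_S=-\frac{s\rho_2}\pi\Big\langle KN\,(f_{12}+f_{24}+f_{43}+f_{31})(\bar f_{12}+\bar f_{23}+\bar f_{34}+\bar f_{41})\Big\rangle . \tag{A.1}
$$

The normalisation is fixed by the leading term $\mathcal J_S=2+\dots$.

Write $da\cdot db=\frac{\rho_2}\pi{\rm Re}(\partial a\,\bar\partial b)$ and $\Box=\frac{\rho_2}\pi\partial\bar\partial$, so that $\Box G=1-\delta$. Define

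$$
I=\langle K_s\rangle,\quad J=\langle K_s\,|dG_{12}|^2\rangle,\quad X=\langle KN\,dG_{21}\cdot dG_{23}\rangle,\quad Y=\langle KN\,dG_{23}\cdot dG_{24}\rangle ,
$$

where the gradients act on $z_2$. The symmetries $1\leftrightarrow2$ and $3\leftrightarrow4$ reduce the sixteen terms of (A.1) to

$$
\mathcal J_V=I(s)I(-s),\qquad\mathcal J_S=\big[-2sI(-s)J(s)+8sX(s)-4sY(s)\big]_{\text{even in }s}. \tag{A.2}
$$

**The integrals $I$ and $J$.** Let $g(p)$ and $e_s(p)$ be the Fourier coefficients of $G$ and $e^{sG}$. Then $I=\sum_pe_se_{-s}^2$. By analytic continuation in $s$, we have $\Box e^{sG}=(s^2|dG|^2+s)e^{sG}$. This gives $-sJ=I+s^{-1}\sum_{p\ne0}e_se_{-s}^2/g$. Expanding to fourth order,

$$
\begin{aligned}
I&=1+\tfrac32s^2\mathsf E_2+s^3\big(\mathsf E_3-\tfrac16D_3\big)+s^4\big(\tfrac18D_4+\tfrac34\mathsf E_2^2-\tfrac12C\big),\\
-sJ&=I+s^2\mathsf E_2-\tfrac12s^3D_3+\tfrac14s^4\big(D_4+\mathsf E_2^2\big).
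\end{aligned}\tag{A.3}
$$

**The integral $X$.** Let $v=e^{sG}*e^{-sG}=1+s^2(\mathsf E_2-G^{*2})+O(s^4)$. Then

$$
sX=\big\langle e^{-sG}\,dv\cdot d\,[G*(e^{sG}v)]\big\rangle .
$$

Its even part begins with $s^4\big(\mathsf E_4-\frac12C+\langle G\,|dG^{*2}|^2\rangle\big)$. Integration by parts gives $\langle G|dG^{*2}|^2\rangle=C+\frac12(\mathsf E_4-\mathsf E_2^2)$. Hence

$$
[sX]_{\rm even}=\tfrac12s^4\big(C+3\mathsf E_4-\mathsf E_2^2\big). \tag{A.4}
$$

**The integral $Y$.** Use

$$
2\,dG_{23}\cdot dG_{24}=\Box(G_{23}G_{24})-(1-\delta_{23})G_{24}-(1-\delta_{24})G_{23}.
$$

The terms with the constant 1 are even in $s$ and drop out of (A.2). The delta functions give

$$
\big\langle v\,[(Ge^{-sG})*e^{sG}]\big\rangle=-s\mathsf E_2-s^3\big(\tfrac16D_4+\tfrac32\mathsf E_2^2+\mathsf E_4\big)+\text{even terms}.
$$

The Laplacian term begins with $\frac12s^3(\mathsf E_2^2-\mathsf E_4-2C)$. Therefore

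$$
[sY]_{\rm even}=-s^2\mathsf E_2-s^4\big(\tfrac16D_4+\mathsf E_2^2+\tfrac32\mathsf E_4+C\big). \tag{A.5}
$$

Substituting in (A.2), to fourth order,

$$
\begin{aligned}
\mathcal J_V&=1+3s^2\mathsf E_2+s^4\big(\tfrac14D_4+\tfrac{15}4\mathsf E_2^2-C\big),\\
\mathcal J_S&=2+12s^2\mathsf E_2+s^4\big(\tfrac53D_4+11\mathsf E_2^2+6C+18\mathsf E_4\big).
\end{aligned}\tag{A.6}
$$

The $s^2$ terms are in the ratio $p+2=4$, as the soft theorem requires. The $s^4$ terms equal $6j+12j_V$ and $36j+12j_S$, which gives (5.5).

## Appendix B. The three-particle disc amplitude

### B.1 The correlator

We use the light-cone Green–Schwarz formalism, in string units. Particle 1 has $p^+\ne0$ and propagates along a half-cylinder that ends on the instanton. Let $t$ be twice the distance from the boundary, and let a prime denote $\partial_\sigma$. Particles 2 and 3 have $k^+=0$ and are inserted as vertex operators.

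Let $\lambda$ and $\theta$ be the two complex combinations of the left- and right-moving fermions. At zero momentum, $Z$ changes the string tension and adds $X'^2+\lambda\lambda'$ to the Hamiltonian. A $Z$ background preserves the supersymmetries $\delta X^i=\epsilon\gamma^i\lambda$, $\delta\lambda=-X'^i\gamma^i\epsilon$. Invariance under them fixes the vertex to be

$$
V=\Big(X'^2+\lambda\lambda'+\tfrac i2\,k_jX'^i\,\lambda\gamma^{ij}\lambda+O(k^2\lambda^4)\Big)e^{ik\cdot X}. \tag{B.1}
$$

The dependence on light-cone time supplies a further factor $e^{s_{1j}t_j}$ for particle $j$.

The instanton sets $X=\theta=0$ on the boundary [23], and the zero modes of $\lambda$ annihilate the state $Z$. Define

$$
G_\mp=\sum_{N\ne0}\frac{e^{iN\sigma}}{|N|}\,e^{-|N||t_2\mp t_3|/2},\qquad a=G_-',\qquad b=G_+' .
$$

The boson propagator is $G=G_--G_++t_<$, where $t_<$ and $t_>$ are the smaller and larger of $t_2,t_3$. Set $A=G'=a-b$. The propagator of $\lambda$ is $-B$, with $B=a+b$.

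The self-contraction of a vertex is $\nu(t)=-32\sum_{N>0}Ne^{-Nt}$. Hence

$$
d_2=\frac18\int_0^\infty dt\;e^{s_{12}t}\,\nu(t)=-4\sum_{N>0}\frac N{N-s_{12}} . \tag{B.2}
$$

This reproduces every term with $k\ge2$ in (2.3), and that comparison fixes the factor $1/8$. The divergences at $t=0$ are the open-string ambiguities discussed in [8]. The coefficients (6.2) are given by convergent integrals and are not affected by them.

With $s=s_{23}$, Wick's theorem gives

$$
\langle V_2V_3\rangle=e^{sG}\Big[\nu_2\nu_3+16A'^2+8BB''-8B'^2+4sA'A^2+28sA'B^2+4s^2B^2(A^2+B^2)\Big]. \tag{B.3}
$$

The quartic term in (B.1) affects only the coefficient of $s^2B^4$. That coefficient is fixed by requiring a total derivative when the boundary is removed, namely $\partial_\sigma[8e^{sG}(AA'+sA^3)]$. After setting $B=A+2b$, the terms linear in $b$ reduce by partial integration to $64e^{sG}Ab''$. There is thus no short-distance pole, and we may expand in $s$.

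Up to derivatives with respect to $\sigma$,

$$
\langle V_2V_3\rangle\simeq\nu_2\nu_3\,(1+st_<)-64a'b'-64s\,\big(Ga'b'+b'a^2-a'b^2\big)+O(s^2).
$$

Averaging over $\sigma$, with $l=m+n$ and all sums over positive integers, gives

$$
\begin{aligned}
\frac1{64}\oint\frac{d\sigma}{2\pi}\langle V_2V_3\rangle={}&(1+st_<)\Big[16\sum_{N,M}NMe^{-Nt_2-Mt_3}-2\sum_NN^2e^{-Nt_>}\Big]\\
&-2s\sum_{m,n}\frac{n^3}{lm}\,e^{-lt_>}\big(e^{mt_<}-e^{-mt_<}\big)+O(s^2).
\end{aligned}\tag{B.4}
$$

The amplitude $d_3$ is the integral of (B.4) against $e^{s_{12}t_2+s_{13}t_3}$.

### B.2 The coefficients

For $s_{12}^2s_{13}^2$ we integrate the $s=0$ term against $t_2^2t_3^2/4$. The result is $16\zeta(2)^2-40\zeta(4)=0$.

For $s_{12}^2s_{13}s_{23}$ we integrate the term linear in $s$ against $\frac12t_>t_<(t_>+t_<)$ over $t_>>t_<>0$. The exponential $e^{-\alpha(t_>-t_<)-\beta t_<}$ integrates to

$$
W(\alpha,\beta)=\frac6{\alpha\beta^4}+\frac3{\alpha^2\beta^3}+\frac1{\alpha^3\beta^2},
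$$

and an extra factor of $t_<$ acts as $-\partial_\beta$. We use $\zeta(3,1)=\frac14\zeta(4)$ and $\zeta(2,2)=\frac34\zeta(4)$. The two terms on the first line of (B.4) give

$$
48\zeta(3)+4\zeta(4)\qquad\text{and}\qquad-70\zeta(4). \tag{B.5}
$$

For the second line, set $k=l+m$ and sum over $l>m\geq1$:

$$
\begin{aligned}
\sum\frac{n^3}{lm}W(l,n)&=\sum\Big(\frac6{l^2mn}+\frac4{l^3m}-\frac1{l^4}\Big)=5\zeta(4)-\zeta(3),\\
\sum\frac{n^3}{lm}W(l,k)&=\sum\Big(\frac2{l^3m}+\frac8{lmk^2}-\frac{48}{k^4}-\frac1{l^4}\Big)=28\zeta(4)-25\zeta(3).
\end{aligned}\tag{B.6}
$$

The two middle terms in the last sum are symmetric in $l$ and $m$. Each is half of the unrestricted sum with its diagonal removed. The second line of (B.4) therefore contributes $46\zeta(4)-48\zeta(3)$. The terms in $\zeta(3)$ cancel against (B.5), and the total is $-20\zeta(4)$, as stated in (6.2).
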